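\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathrm{L}}
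\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rk}{rank}

\title[Off-shell closure of the constraint algebra]{Off-shell closure of the constraint algebra of General Relativity in tetrad and metric variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of constraints needed for the gauge transformations of canonical gravity to close off shell is determined. In space--time dimension $N\geq4$, without cosmological constant, they extend to a local, spatially covariant Lie algebroid over the whole phase space exactly when there are at least $2N$ first-class constraints per point. Such an algebroid is constructed for the Palatini--Cartan formalism, and is shown not to exist in metric or Ashtekar--Barbero variables.
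\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this article we find out which canonical formulations of general relativity have a Lie algebroid of gauge transformations. The answer depends on the variables, and only through the number of constraints.

The Poisson brackets of the constraints of gravity contain structure functions \cite{Dirac,Teitelboim,HKT}. As a consequence, the Hamiltonian vector fields of the constraints close under commutators only on the constraint set. For the Palatini--Cartan (PC) formalism, Canepa, Cattaneo and Schiavina \cite{CCS} computed the brackets in every dimension and built the Batalin--Fradkin--Vilkovisky (BFV) action. There the failure of closure shows up in the terms of the BFV differential that act on the coframe and the connection and contain ghost momenta. The same happens in metric variables \cite{CSEH}.

The generators of gauge transformations have physical meaning only on the constraint set. One may thus correct them by terms that vanish there, and ask whether the corrected generators can close everywhere. This would give a Lie algebroid over the phase space, playing the role that the gauge algebra plays in Yang--Mills theory.

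Blohmann, Fernandes and Weinstein \cite{BFW} found a Lie algebroid with the brackets of the constraints. Its base, however, consists of entire paths of metrics, that is, of infinitely many additional fields on the Cauchy surface. Their attempt to make it descend to the phase space failed. Blohmann, Schiavina and Weinstein \cite{BSW} analysed this and further attempts, and obtained instead a Lie--Rinehart algebra over an infinitesimal extension of the phase space. The problem also motivated the theory of Hamiltonian Lie algebroids \cite{BW}, which has recently been applied to null hypersurfaces \cite{Null}. Earlier constructions of genuine Lie algebras add embedding variables or matter \cite{IK,BK}, or use nonlinear combinations of the constraints \cite{Markopoulou}, which are not regular on the vacuum constraint set.

We solve the problem for local, spatially covariant algebroids, these being the ones for which tangential deformations still act on the metric by Lie derivatives. Spatial covariance is automatic if one asks, as in \cite{BFW}, for exactly the brackets of the constraints. Our main result, Theorem \ref{thm:main}, says that in dimension $N\geq4$, with vanishing cosmological constant, \emph{a formulation with $r$ first-class constraints per point admits such an algebroid if and only if $r\geq2N$}. For the usual formulations this reads as follows.
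\begin{center}
\begin{tabular}{lcc}
Variables & $r$ & Lie algebroid\\ \hline
Metric (ADM) & $N$ & no\\
Ashtekar--Barbero ($N=4$) & $7$ & no\\
Metric, with lapse, shift and their momenta & $2N$ & yes\\
Palatini--Cartan & $N(N+1)/2$ & yes
\end{tabular}
\end{center}
In particular, the descent sought in \cite{BFW,BSW} cannot be achieved by local formulas, while the tetrad phase space of \cite{CCS} carries an algebroid without any added field.

The negative part assumes neither the Jacobi identity nor any compatibility with the symplectic form, and puts no bound on the number of derivatives. It is a count of auxiliary fields, similar in spirit to the counting argument of Siegel and Ro\v cek for off-shell supersymmetry \cite{SR}. The positive part rests on the Z4 equations, introduced in numerical relativity by Bona, Ledvinka, Palenzuela and \v Z\'a\v cek \cite{Z4}. What we add is that these equations define a Lie algebroid, that it fits inside the PC phase space, and that it is as small as possible.

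\subsection{Structure of the paper}
Section \ref{s:overview} fixes the definitions and states the main theorem.

Section \ref{s:technical} contains the results on modules over the Poincar\'e algebra from which the number $2N$ arises. Two proofs are deferred to Appendix \ref{s:appendix}.

In Section \ref{s:bound} we linearise at flat data and prove that $2N$ constraints are necessary. In Section \ref{s:construction} we prove that they are sufficient.

Section \ref{s:PC} treats Palatini--Cartan theory and its BFV differential. A reader interested only in the existence of the algebroid can skip Sections \ref{s:technical} and \ref{s:bound}.

\section{Overview}\label{s:overview}
Throughout, $\Sigma$ is a manifold of dimension $n=N-1\geq3$, which plays the role of a spacelike boundary. A \emph{local function} is a smooth function of a point of $\Sigma$ and of a finite jet of the fields at that point. No invariance is required, so background structures on $\Sigma$ are allowed. Vector fields, operators and brackets are local if they have finite order and local coefficients. We write $f\approx0$, and say that $f$ vanishes weakly, if $f$ is a finite combination, with local coefficients, of the constraints and their derivatives.

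\subsection{Hypersurface deformations}
For a Riemannian metric $\gamma$ and a symmetric tensor $K$ on $\Sigma$ let
\[
\mathsf h=\tfrac12\bigl(R_\gamma+(\tr K)^2-|K|^2\bigr)-\Lambda,\qquad \mathsf m=\Div K-d\tr K .
\]
The ADM constraints are the densities $\calH=-2\sqrt\gamma\,\mathsf h$ and $\calM=-2\sqrt\gamma\,\mathsf m$. Smeared with a lapse $\lambda$ and a shift $\xi$, they give $C_{(\lambda,\xi)}=\int_\Sigma\lambda\calH+\xi^i\calM_i$. These functions satisfy $\{C_\eps,C_{\eps'}\}=C_{[\eps,\eps']_\gamma}$, with Dirac's bracket
\begin{equation}\label{e:dirac}
[(\lambda,\xi),(\lambda',\xi')]_\gamma=\Bigl(\xi(\lambda')-\xi'(\lambda),\ [\xi,\xi']+\gamma^{-1}(\lambda\,d\lambda'-\lambda'd\lambda)\Bigr).
\end{equation}
With $\Lambda'=2\Lambda/(N-2)$, the Hamiltonian vector fields $\delta^0_\eps=\{\,\cdot\,,C_\eps\}$ act by
\begin{equation}\label{e:ADM}
\begin{split}
\delta^0_\eps\gamma&=\Lie_\xi\gamma+2\lambda K,\\
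\delta^0_\eps K&\approx\Lie_\xi K+\nabla^2\lambda+\lambda\bigl(2K^2-(\tr K)K-\Ric_\gamma+\Lambda'\gamma\bigr).
\end{split}
\end{equation}
We regard vector fields as derivations of the local functions. Then $[\delta^0_\eps,\delta^0_{\eps'}]\approx-\delta^0_{[\eps,\eps']_\gamma}$, where the field-dependent parameter on the right is inserted after computing $\delta^0$. The equality is only weak, because the bracket depends on $\gamma$.

\subsection{Canonical formulations}
Other formulations of gravity add fields that are pure gauge, together with constraints that remove their momenta. The following definition covers them all at once.

\begin{definition}\label{def:formulation}
Let $\mathcal Q\to\Sigma$ be a fibre bundle with a submersion $q\mapsto\gamma(q)$, over $\Sigma$, onto the bundle of Riemannian metrics. Fix a horizontal distribution for this submersion, and an identification of its vertical bundle with the pullback of a vector bundle $\mathcal W\to\Sigma$. Let $\calZ\to\Sigma$ be a vector bundle of rank $k$. The \emph{standard model} has
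\begin{enumerate}
\item fields $\phi=(q,K,z)$, with $q\in\Gamma(\mathcal Q)$ and $z\in\Gamma(\calZ)$;
\item constraints $\calH$, $\calM$ and $z$;
\item gauge parameters $\eps=(\lambda,\xi,c)$, with $c\in\Gamma(\mathcal W)$;
\item generators $\delta^0_\eps$ which act on $(\gamma,K)$ as above, vanish on $z$, and act on $q$ by the horizontal lift of $\delta^0_\eps\gamma$ plus $c$.
\end{enumerate}
A \emph{formulation with $r=N+k$ constraints} is a constrained system that becomes a standard model after local changes of the fields, of the constraints and of the gauge parameters, all with local inverses, and after adding weakly vanishing terms to the generators.
\end{definition}

The ADM formulation has $q=\gamma$ and $k=0$. If lapse and shift are kept as fields, they are part of $q$, their momenta form $z$, and $k=N$. In Ashtekar--Barbero variables \cite{Ashtekar,Barbero}, $q$ is the triad. The connection minus the spin connection has a symmetric part, proportional to $K$, and an antisymmetric part $z$, which is algebraically equivalent to the Gauss constraint; thus $k=3$. The PC formalism is discussed in Section \ref{s:PC}.

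\subsection{Closing the algebra}
The next notions are stated for a standard model. They carry over to any formulation by the changes in Definition \ref{def:formulation}.

\begin{definition}\label{def:closure}
A \emph{closure} is a family of local vector fields $\delta_\eps\approx\delta^0_\eps$, linear and local in $\eps$, together with a local skew bracket $[\eps,\eps']_\phi$ of gauge parameters, such that
\begin{equation}\label{e:closure}
[\delta_\eps,\delta_{\eps'}]=-\delta_{[\eps,\eps']_\phi}
\end{equation}
holds for all fields, whether or not they satisfy the constraints. It is a \emph{Lie algebroid}, with anchor $-\delta$, if moreover
\begin{equation}\label{e:jacobi}
\sum_{\text{cyclic}}\Bigl([\eps,[\eps',\eps'']_\phi]_\phi-\delta_\eps[\eps',\eps'']_\phi\Bigr)=0 .
\end{equation}
It is \emph{spatially covariant} if there is a local symmetric tensor $\tilde\gamma\approx\gamma$ with $\delta_\eps\tilde\gamma=\Lie_\xi\tilde\gamma$ for all $\eps$ with $\lambda=0$.
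\end{definition}

Spatial covariance does not restrict the bracket, the normal deformations, or the action on the other fields. We say that a closure \emph{has Dirac's brackets} if the lapse and shift of $[\eps,\eps']_\phi$ are given exactly by \eqref{e:dirac}.

\begin{lemma}\label{lem:jacobi}
A Lie algebroid with Dirac's brackets is spatially covariant. Conversely, if a closure has Dirac's brackets and $\delta_\eps\gamma=\Lie_\xi\gamma+2\lambda K$, then the lapse and shift components of \eqref{e:jacobi} hold.
\end{lemma}
\begin{proof}
By linearity, take each argument of \eqref{e:jacobi} to have either $\lambda=0$ or $\xi=0$. Put $\theta_{\lambda\lambda'}=\lambda\,d\lambda'-\lambda'd\lambda$. If at least two arguments have zero lapse, the lapse and shift components vanish by the usual identities for Lie derivatives. For one argument $\eps=(0,\xi,c)$ and two lapses $\lambda,\lambda'$, the lapse component vanishes and the shift component is
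\[
\Lie_\xi(\gamma^{-1}\theta_{\lambda\lambda'})-\gamma^{-1}\Lie_\xi\theta_{\lambda\lambda'}-(\delta_\eps\gamma^{-1})\theta_{\lambda\lambda'}
=(\Lie_\xi\gamma^{-1}-\delta_\eps\gamma^{-1})\theta_{\lambda\lambda'} .
\]
It vanishes for all $\lambda,\lambda'$ if and only if $\delta_\eps\gamma=\Lie_\xi\gamma$. For three lapses, and $\delta_\eps\gamma=2\lambda K$, the components are linear in $\sum\theta_{\lambda'\lambda''}\otimes d\lambda$ contracted with $\gamma^{-1}$, and in $\sum\lambda\,\theta_{\lambda'\lambda''}$. Both cyclic sums are zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N\geq4$, and consider a formulation of general relativity with $r$ constraints.
\begin{enumerate}
\item If $\Lambda=0$ and $r<2N$, there is no spatially covariant closure. There is none even over a small open subset of $\Sigma$, in a neighbourhood of the jets of flat data. \label{i:lower}
\item If $r\geq2N$, then for every $\Lambda$ there is a spatially covariant Lie algebroid with Dirac's brackets, defined for all values of the fields. It exists over every open subset of $\Sigma$ on which $\calZ$ has a subbundle isomorphic to $\R\oplus T\Sigma$, and in particular near every point. \label{i:upper}
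\end{enumerate}
\end{theorem}

The idea behind part (\ref{i:lower}) is the following. Flat data are fixed by the Poincar\'e algebra. If the transformations close, this algebra acts on the linearised violations of the constraints, which therefore propagate like a relativistic field. This field carries energy, momentum and angular momentum. We show that it must then have at least $N$ polarisations on the light cone, and each polarisation needs two functions of Cauchy data.

\begin{remark}
Part (\ref{i:lower}) uses locality, spatial covariance and $\Lambda=0$. We do not know whether the bound survives without the last two assumptions. In part (\ref{i:upper}) the anchor is only weakly equal to the Hamiltonian vector fields, and we do not claim that the algebroid is Hamiltonian in the sense of \cite{BW}.
\end{remark}

\section{Technical results}\label{s:technical}
Let $\fp=\so\ltimes V$ be the Lie algebra of Killing fields of Minkowski space, with coordinates $(t,x^1,\dots,x^n)$ and metric $\langle\ ,\ \rangle$ of signature $(-,+,\dots,+)$. Here $\so$ is the Lorentz algebra, and $V$ is spanned by $\partial_0=\partial_t$ and the $\partial_i$. The boosts $b_i=x^i\partial_0+t\partial_i$ satisfy
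\[
[\partial_0,b_i]=\partial_i,\qquad[\partial_j,b_i]=\delta_{ij}\partial_0,
\]
and they generate $\fp$ as an ideal. All modules are real. We denote by $P_\mu$ the action of $\partial_\mu$ on a $\fp$-module, and set
\[
p=(P_1,\dots,P_n),\qquad s=-P_0^2+|p|^2,\qquad S=\R[p],\qquad \hat S=\R[[p]],\qquad \hat R=\R[[P_0,p]] .
\]
The proofs of Lemmas \ref{lem:sources} and \ref{lem:cone} are in Appendix \ref{s:appendix}.

Let $\ell$ be a representation of $\fp$ by linear differential operators, with smooth coefficients, on $\R^r$-valued functions near $0\in\R^n$. The operator $\ell_{\partial_i}$ need not be $\partial_i$, and can have any order. Call a differential operator $B$ from $\R^r$-valued to scalar functions \emph{covariant} if $B\ell_{\partial_i}=\partial_iB$ for $i=1,\dots,n$. Let $\calS$ be the $\fp$-module of $\R^r$-valued distributions supported at $0$, and let $\calS_0\subset\calS$ be the common kernel of the covariant operators. We identify $f\in S$ with the scalar distribution $f(\partial)\delta_{x=0}$. Each covariant operator then gives an $S$-linear map $\calS\to S$.

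\begin{lemma}\label{lem:sources}
The space $\calS_0$ is a $\fp$-submodule. The quotient $\calS/\calS_0$ is finitely generated and torsion free over $S$, of rank at most $r$.
\end{lemma}

The second lemma describes small modules generated by a Lorentz vector.

\begin{lemma}\label{lem:cone}
Let $N\geq4$. Let $F$ be an $\hat R$-module with a compatible action of $\so$, finitely generated and torsion free over $\hat S$. Suppose that $F$ is generated over $\hat R$ by the elements $e_\mu=e(\partial_\mu)$, where $e\colon V\to F$ is $\so$-equivariant, and that $P_0e_1\neq P_1e_0$. If $\rk_{\hat S}F<2N$, then
\begin{equation}\label{e:relations}
s\,e_\mu=0\qquad\text{and}\qquad P_0e_0=\sum_jP_je_j .
\end{equation}
\end{lemma}

The relations \eqref{e:relations} cannot hold if energy and centre of mass are the first two moments of a single density. This gives the bound.

\begin{proposition}\label{prop:count}
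Let $N\geq4$, and let $E$ be a $\fp$-module that is finitely generated and torsion free over $S$. Suppose that there are a surjective map of $\fp$-modules $\mathsf Q\colon E\to\fp^*$ and an $S$-linear map $h\colon E\to S$ such that
\begin{equation}\label{e:moments}
h(u)=\mathsf Q(u)(\partial_0)-\sum_i\mathsf Q(u)(b_i)\,p_i+O(|p|^2)\qquad\text{for all }u\in E .
\end{equation}
Then $\rk_SE\geq2N$.
\end{proposition}
\begin{proof}
Let $\fm=(P_0,\dots,P_n)$ and $\hat E=\varprojlim E/\fm^jE$. Since $E$ is finite over $S$, the module $\hat S\otimes_SE$ is the direct sum of $\hat E$ and of a summand on which $P_0$ is invertible. Hence $\hat E$ is finitely generated and torsion free over $\hat S$, of rank at most $\rk_SE$. Since $\fm^2\fp^*=0$, both $\mathsf Q$ and $h$ extend to $\hat S\otimes_SE$. The identity \eqref{e:moments} depends only on the class of $u$ modulo $(p)^2$, so it holds on $\hat E$.

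The spaces $E/\fm^jE$ are finite-dimensional $\so$-modules, hence completely reducible. Lifting one order at a time, we find an $\so$-equivariant map $e\colon V\to\hat E$ with
\[
\mathsf Q(e_\mu)(a)=\langle\partial_\mu,a(0)\rangle,\qquad a\in\fp .
\]
Let $F\subset\hat E$ be the $\hat R$-submodule generated by the $e_\mu$. Equivariance gives $\mathsf Q(P_\mu u)(a)=-\mathsf Q(u)([\partial_\mu,a])$. Therefore
\[
\mathsf Q(P_0e_1-P_1e_0)(b_1)=-\langle\partial_1,\partial_1\rangle+\langle\partial_0,\partial_0\rangle=-2,
\]
so that $P_0e_1\neq P_1e_0$. In the same way, \eqref{e:moments} yields
\begin{equation}\label{e:hvalues}
h(e_0)=-1+O(|p|^2),\qquad h(P_0e_j)=p_j+O(|p|^2).
\end{equation}

Suppose that $\rk_SE<2N$. Then Lemma \ref{lem:cone} applies to $F$, and \eqref{e:relations} gives
\[
|p|^2e_0=P_0^2e_0=\sum_jp_jP_0e_j .
\]
Applying $h$ and using \eqref{e:hvalues}, we obtain $-|p|^2=|p|^2+O(|p|^3)$, which is false.
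\end{proof}

\section{Constraint analysis at flat data}\label{s:bound}
In this section $\Lambda=0$, and we prove part (\ref{i:lower}) of Theorem \ref{thm:main}. We work in a standard model, over a coordinate ball $U\ni0$. Trivialise $\calZ$, and choose local coordinates $q=(\gamma,y)$ on $\mathcal Q$. After a local change of the parameter $c$, we can assume that $\delta^0_\eps y=c$. Let $\phi_0$ be a flat datum: $\gamma$ is Euclidean, $K=0$ and $z=0$.

By \eqref{e:ADM}, $\delta^0_\eps\phi_0=0$ if and only if $c=0$, $\Lie_\xi\gamma=0$ and $\nabla^2\lambda=0$. These parameters are the restrictions to $t=0$ of the Killing fields $a\in\fp$, and we identify the two. Under this identification \eqref{e:dirac} is the bracket of $\fp$.

Let $\mathsf C$ be the linearisation of $(\calH,\calM,z)$ at $\phi_0$. It sends a variation $v$ of the fields to an $\R^r$-valued function. Its components are
\[
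\mathsf H(v_\gamma)=\Delta\tr v_\gamma-\partial_i\partial_j(v_\gamma)_{ij},\qquad-2\bigl(\partial_j(v_K)_{ij}-\partial_i\tr v_K\bigr),\qquad v_z .
\]
They act on separate fields, and each has surjective symbol at every nonzero covector. Looking at principal symbols, we get a cancellation rule for linear differential operators $B$:
\begin{equation}\label{e:cancel}
B\,\mathsf C=0\quad\Longrightarrow\quad B=0 .
\end{equation}
The linearisation at $\phi_0$ of a weakly vanishing expression has the form $A\mathsf C$, with $A$ a differential operator.

For a compactly supported $\R^r$-valued distribution $u=(u_\calH,u_\calM,u_z)$, define its charges by
\[
\mathsf Q(u)(a)=\int\lambda\,u_\calH+\xi^i(u_\calM)_i,\qquad a=(\lambda,\xi)\in\fp .
\]
The Hamiltonian vector field of $C_a$ vanishes at $\phi_0$, so $\mathsf Q(\mathsf Cv)=0$ for compactly supported $v$.

\begin{lemma}\label{lem:rep}
A closure defined near $\phi_0$ induces a representation $\ell$ of $\fp$ by differential operators on $\R^r$-valued functions, for which $\mathsf Q$ is equivariant. If the closure is spatially covariant, there is a differential operator $A$ such that
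\begin{equation}\label{e:B}
Bu=u_\calH+\mathsf H(Au)
\end{equation}
is covariant.
\end{lemma}
\begin{proof}
We first identify the bracket at $\phi_0$. Since $\delta\approx\delta^0$, and $\delta^0$ preserves the weakly vanishing functions, we have $[\delta_\eps,\delta_{\eps'}]\approx[\delta^0_\eps,\delta^0_{\eps'}]$. Hence the difference
\[
\beta(\eps,\eps')=[\eps,\eps']_{\phi_0}-([\eps,\eps']_\gamma,0)
\]
fixes $\phi_0$, and so belongs to $\fp$, for all $\eps,\eps'$. Given $x\in U$, we can modify $\eps$ away from $x$ so that it vanishes on some open set. By locality $\beta(\eps,\eps')$ then vanishes on that set, hence everywhere, and its value at $x$ has not changed. Thus $\beta=0$.

For $a\in\fp$ the vector field $\delta_a$ vanishes at $\phi_0$. Let $L_a$ be its linearisation, and $L_a^0$ that of $\delta^0_a$. Then $L_a=L_a^0+A_a\mathsf C$ for some operator $A_a$. Linearising $\delta^0_aC_\eps=-C_{[a,\eps]_\gamma}$ and $\delta_a^0z=0$, we find $\mathsf CL^0_a=\sigma_a\mathsf C$. Here $\sigma_a$ is zero on $u_z$, and on the other components it is minus the formal adjoint of $[a,\cdot\,]_\gamma$. Set
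\[
\ell_a=\sigma_a+\mathsf CA_a,\qquad\text{so that}\qquad \mathsf CL_a=\ell_a\mathsf C .
\]
Since $\mathsf Q\circ\mathsf C=0$, we have $\mathsf Q(\ell_au)(a')=-\mathsf Q(u)([a,a'])$.

Now linearise \eqref{e:closure} for $a,a'\in\fp$, in a direction $v$. The left side gives $(L_{a'}L_a-L_aL_{a'})v$. The right side gives $-L_{[a,a']}v-\delta_\eps\phi_0$, where $\eps$ is the derivative of $[a,a']_\phi$ along $v$. The operator $\mathsf C$ annihilates $\delta_\eps\phi_0=\delta^0_\eps\phi_0$. Therefore $[\ell_a,\ell_{a'}]\mathsf C=\ell_{[a,a']}\mathsf C$, and by \eqref{e:cancel} $\ell$ is a representation.

Finally, the linearisation of $\tilde\gamma\approx\gamma$ is $\tilde v=v_\gamma+A\mathsf Cv$, for some $A$. With $B$ as in \eqref{e:B}, we have $\mathsf H(\tilde v)=B\mathsf Cv$. Spatial covariance, linearised for $\eps=\partial_i$, says that replacing $v$ by $L_{\partial_i}v$ replaces $\tilde v$ by $\partial_i\tilde v$. Hence $B\ell_{\partial_i}\mathsf C=\partial_iB\mathsf C$, and \eqref{e:cancel} shows that $B$ is covariant.
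\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(\ref{i:lower})]
Suppose that a spatially covariant closure exists, and take $\ell$ and $B$ from Lemma \ref{lem:rep}. The operator $\mathsf H$ is homogeneous of second order with constant coefficients. Thus $Bu$ and $u_\calH$ have the same integrals against affine functions, and for $u\in\calS$
\begin{equation}\label{e:Bmoments}
\int Bu=\mathsf Q(u)(\partial_0),\qquad\int x^iBu=\mathsf Q(u)(b_i).
\end{equation}
By Lemma \ref{lem:sources}, $\calS_0$ is a submodule, so the annihilator of $\mathsf Q(\calS_0)$ is an ideal of $\fp$. It contains the boosts by \eqref{e:Bmoments}, and hence equals $\fp$. Therefore $\mathsf Q$ descends to $E=\calS/\calS_0$. It is surjective, because a Killing field is determined by the jet at $0$ of its lapse and shift.

Let $h\colon E\to S$ be the map induced by $B$. Then \eqref{e:Bmoments} is precisely \eqref{e:moments}. Lemma \ref{lem:sources} and Proposition \ref{prop:count} give $r\geq\rk_SE\geq2N$.
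\end{proof}

\section{A Lie algebroid with \texorpdfstring{$2N$}{2N} constraints}\label{s:construction}
In this section $\Lambda$ is arbitrary.

\subsection{The minimal case}
The Z4 equation \cite{Z4}, for a Lorentzian metric $g$ and a vector field $Z$, is
\begin{equation}\label{e:Z4}
\Ric_g+\Lie_Zg=\Lambda'g .
\end{equation}
For $Z=0$ it is Einstein's equation. A spacelike embedding $X$ of $\Sigma$, with future unit normal $\nu$, induces \emph{data} $(\gamma,K,\Theta,\zeta)$, where $Z=\Theta\nu+dX(\zeta)$ along $X$. Two properties of \eqref{e:Z4} matter here: it is invariant under diffeomorphisms, and it puts no constraint on the data. Define
\begin{equation}\label{e:anchor}
\begin{split}
\delta_\eps\gamma&=\Lie_\xi\gamma+2\lambda K,\\
\delta_\eps K&=\Lie_\xi K+\nabla^2\lambda+\lambda\bigl(2K^2-(\tr K)K-\Ric_\gamma+\Lambda'\gamma-2\Theta K-\Lie_\zeta\gamma\bigr),\\
\delta_\eps\Theta&=\xi(\Theta)+\lambda\bigl(\mathsf h+\Theta\tr K+\Div\zeta\bigr)-\zeta(\lambda),\\
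\delta_\eps\zeta&=[\xi,\zeta]+\lambda\,\gamma^{-1}(d\Theta-\mathsf m)-\Theta\grad\lambda .
\end{split}
\end{equation}
If $\Theta$ and $\zeta$ are counted among the constraints, then $\delta_\eps\approx\delta^0_\eps$.

\begin{proposition}\label{prop:Z4}
The vector fields \eqref{e:anchor} satisfy $[\delta_\eps,\delta_{\eps'}]=-\delta_{[\eps,\eps']_\gamma}$ for all data.
\end{proposition}
\begin{proof}
In Gaussian coordinates, $g=-dt^2+\gamma(t)$, $K=\frac12\partial_t\gamma$ and $Z=\Theta\partial_t+\zeta$. The Gauss--Codazzi equations give
\begin{gather*}
R_{ij}=\bigl(\partial_tK+\Ric_\gamma+(\tr K)K-2K^2\bigr)_{ij},\\
R_{ti}=\mathsf m_i,\qquad R_{tt}+\gamma^{ij}R_{ij}=2(\mathsf h+\Lambda).
\end{gather*}
The corresponding components of $\Lie_Zg$ are
\[
(\Lie_Zg)_{ij}=(2\Theta K+\Lie_\zeta\gamma)_{ij},\qquad(\Lie_Zg)_{ti}=\gamma_{ij}\partial_t\zeta^j-\partial_i\Theta,\qquad(\Lie_Zg)_{tt}=-2\partial_t\Theta .
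\]
Hence \eqref{e:Z4} is equivalent to the evolution system $\partial_t=\delta_{(1,0)}$. This system has a formal solution in $t$ for arbitrary initial data. By Borel's lemma, any data are thus induced by an embedding $X_0$ into a smooth $(M,g,Z)$ on which \eqref{e:Z4} holds to infinite order along $X_0(\Sigma)$.

On the spacelike embeddings $X$ into $M$ consider the vector fields $w_\eps(X)=\lambda\nu+dX(\xi)$. To first order, a normal deformation changes $\nu$ by $dX(\grad\lambda)$, in addition to its transport along the normal geodesics. Differentiating $w_{\eps'}$ along $w_\eps$ then gives the classical relation \cite{Teitelboim,HKT}
\begin{equation}\label{e:emb}
[w_\eps,w_{\eps'}]=-w_{[\eps,\eps']_\gamma}.
\end{equation}

Next we compute the variation of the data along $w_\eps$, in Gaussian coordinates around $X(\Sigma)$. The shift acts by Lie derivatives. The lapse acts by $\lambda\partial_t$, together with the effect of tilting the hypersurface. This effect is $\nabla^2\lambda$ for $K$. For $(\Theta,\zeta)$ it is $(-\zeta(\lambda),-\Theta\grad\lambda)$, as one sees by varying $Z=\Theta\nu+dX(\zeta)$. The variation of the data is therefore \eqref{e:anchor}, plus terms linear in the failure of \eqref{e:Z4} along $X(\Sigma)$. These terms and their first variations vanish at $X_0$. Applying \eqref{e:emb} to the data, at $X_0$, proves the claim.
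\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{thm:main}.(\ref{i:upper})]
Choose a splitting $\calZ\simeq\R\oplus T\Sigma\oplus\calZ'$ and write $z=(\Theta,\zeta,z')$. For $\eps=(\lambda,\xi,c)$, let $\delta_\eps$ act on $K$, $\Theta$ and $\zeta$ by \eqref{e:anchor}, and set
\[
\delta_\eps z'=0,\qquad\delta_\eps q=\delta^0_\eps q .
\]
The induced action on $\gamma$ is the one in \eqref{e:anchor}. Thus $\delta_\eps\approx\delta^0_\eps$, and spatial covariance holds with $\tilde\gamma=\gamma$.

By Proposition \ref{prop:Z4}, the local vector field $[\delta_\eps,\delta_{\eps'}]+\delta_{([\eps,\eps']_\gamma,0)}$ annihilates $\gamma$, $K$ and $z$. It is therefore vertical for $q\mapsto\gamma(q)$, and equals $-\delta_{(0,0,c'')}$ for a unique local expression $c''$, bilinear and skew in $\eps,\eps'$. Setting $[\eps,\eps']_\phi=([\eps,\eps']_\gamma,c'')$ gives a closure with Dirac's brackets.

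By Lemma \ref{lem:jacobi}, the left side of \eqref{e:jacobi} has the form $(0,0,c)$. By \eqref{e:closure} and the Jacobi identity for vector fields, $\delta_{(0,0,c)}=0$. Hence $c=0$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} shows that, for $\Lambda=0$, the Z4 system is optimal. No spatially covariant extension of the Einstein evolution equations to unconstrained data can satisfy \eqref{e:closure} with fewer than $N$ additional variables $z$.
\end{remark}

\section{Palatini--Cartan theory and its BFV differential}\label{s:PC}
We recall the setting of \cite{CCS}, for an oriented spacelike boundary $\Sigma$. Let $\calV\simeq\R\oplus T\Sigma$ be a Minkowski vector bundle, and fix a timelike section $e_n$ of it. The fields are a coframe $e\colon T\Sigma\to\calV$, whose induced metric $\gamma$ is Riemannian, and an orthogonal connection $\omega$ that obeys the structural constraint
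\begin{equation}\label{e:structural}
e_ne^{N-4}d_\omega e=e^{N-3}\sigma\qquad\text{for some }\sigma\in\Omega^1(\Sigma,\calV).
\end{equation}
We use two facts from \cite[Sections 3, 4.1 and 6.1]{CCS}. For fixed $e$, the solutions $\omega$ of \eqref{e:structural} are the sections of an affine bundle of rank $Nn$. Moreover, \eqref{e:structural} and $e^{N-3}d_\omega e=0$ together are equivalent to $d_\omega e=0$.

The first-class constraints are $L_c$, $P_\xi$ and $H_\lambda$. The first imposes $e^{N-3}d_\omega e=0$, and the other two contain the curvature $F_\omega$. The reduction by $L_c$ is the ADM phase space, on which $P_\xi$ and $H_\lambda$ become the ADM constraints. This standard consequence of the Gauss--Codazzi equations is proved in the present language in \cite{CS2019} for $N=4$, and holds in the same way for $N>4$.

\begin{lemma}\label{lem:PC}
PC theory is a formulation with $N(N+1)/2$ constraints, and its bundle $\calZ$ contains $\R\oplus T\Sigma$.
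\end{lemma}
\begin{proof}
Take $q=e$. The map $e\mapsto\gamma$ is a submersion, and $c\mapsto[c,e]$ identifies its vertical bundle with $\bigwedge^2\calV$. Let $\nu$ be the unit normal to the image of $e$. Let $\Gamma(e)$ be the unique orthogonal connection with $d_{\Gamma}e=0$ and $d_\Gamma\nu=0$. It satisfies \eqref{e:structural}, so $A=\omega-\Gamma(e)$ ranges over a vector bundle of rank $Nn$. Define
\[
z=e^{N-3}d_\omega e,\qquad K=\text{the symmetric part of }(d_\omega\nu,e).
\]
Both are linear and algebraic in $A$. If $z=0$, then $d_\omega e=0$. In that case the tangential part of $A$ vanishes and $(d_\omega\nu,e)$ is symmetric, so $A$ is determined by $K$. The map $A\mapsto(K,z)$ is thus injective. It is bijective because $Nn=n(n+1)/2+N(N-1)/2$. Hence $(e,\omega)\mapsto(e,K,z)$ is a local change of fields with a local inverse.

Change the parameters by $\lambda e_n+\iota_\xi e=\lambda'\nu+\iota_{\xi'}e$. By the description of the reduction recalled above, the constraints are then equivalent to $(\calH,\calM,z)$, and their Hamiltonian vector fields act on $(\gamma,K)$ weakly as in \eqref{e:ADM}. They are weakly zero on $z$, since the constraints are first class. The vertical part of their action on $e$ is $\pm[c,e]$ plus terms local in $\lambda$ and $\xi$, which we absorb into $c$. We have obtained a standard model with $k=N(N-1)/2$.

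Finally, $\calZ\simeq\bigwedge^2\calV\simeq T\Sigma\oplus\bigwedge^2T\Sigma$. The last summand has a nowhere vanishing section. For $n\geq4$ this is because its rank exceeds $n$, and for $n=3$ because oriented three-manifolds are parallelisable.
\end{proof}

\begin{theorem}\label{thm:PC}
Let $N\geq4$ and let $\Sigma$ be oriented. For every $\Lambda$, the Hamiltonian vector fields of $L_c$, $P_\xi$ and $H_\lambda$ can be corrected by local, weakly vanishing terms so as to generate a spatially covariant Lie algebroid over the whole PC phase space. For $\Lambda=0$, no local spatially covariant closure exists on the ADM or on the Ashtekar--Barbero phase space. In particular, neither of these carries a local Lie algebroid with Dirac's brackets whose anchor is weakly given by the gauge transformations.
\end{theorem}
\begin{proof}
The first statement follows from Lemma \ref{lem:PC} and Theorem \ref{thm:main}.(\ref{i:upper}). The second follows from Theorem \ref{thm:main}.(\ref{i:lower}), since $N<2N$ and $7<8$. The last follows from Lemma \ref{lem:jacobi}.
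\end{proof}

Let $Q$ be the BFV differential of \cite{CCS}. Setting the ghost momenta to zero in $Qe$ and $Q\omega$ leaves the Hamiltonian vector fields of the constraints, with the ghosts as parameters.

\begin{corollary}
On the graded space of the fields $(e,\omega)$ and the ghosts $(c,\xi,\lambda)$, with no ghost momenta, there is a local vector field $\widetilde Q$ of degree one such that $\widetilde Q^2=0$ identically. Its action on $e$ and $\omega$ is weakly equal to that of $Q$ at zero ghost momenta. For $\Lambda=0$ there is no spatially covariant vector field with the analogous properties in ADM or Ashtekar--Barbero variables.
\end{corollary}
\begin{proof}
A local vector field of degree one on fields and ghosts is the same as a pair $(\delta,[\ ,\ ]_\phi)$. Its square vanishes on the fields if and only if \eqref{e:closure} holds, and on the ghosts if and only if \eqref{e:jacobi} holds. Now apply Theorem \ref{thm:PC}.
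\end{proof}

\begin{remark}
In four dimensions the PC phase space has ten constraints, two more than are needed. Fixing the time gauge, as is done to reach Ashtekar--Barbero variables, removes three of them. By Theorem \ref{thm:PC}, this is the step at which off-shell closure is lost.
\end{remark}

\appendix
\section{Longer proofs of Section \ref{s:technical}}\label{s:appendix}

\begin{proof}[Proof of Lemma \ref{lem:sources}]
Let $B$ be covariant. For a translation $T$, the operator $B\ell_T$ is covariant, because translations commute. For $a\in\fp$ each $[\partial_j,a]$ is a translation, and we set
\[
B^a=B\ell_a-\sum_jx^jB\ell_{[\partial_j,a]} .
\]
Then
\[
B^a\ell_{\partial_i}=\partial_iB\ell_a-B\ell_{[\partial_i,a]}-\sum_jx^j\partial_iB\ell_{[\partial_j,a]}=\partial_iB^a ,
\]
so $B^a$ is covariant too. Thus $B\ell_a$ is a combination of covariant operators with coefficients $1$ and $x^j$. It follows that $\ell_a$ preserves $\calS_0$.

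We claim that any $r+1$ covariant operators $B_1,\dots,B_{r+1}$ are $S$-linearly dependent as maps $\calS\to S$. Let $m$ bound their orders. On smooth functions $w$, consider the functionals
\[
w\longmapsto(\partial^\alpha B_lw)(0),\qquad|\alpha|\leq j,\quad1\leq l\leq r+1 .
\]
There are $(r+1)\binom{j+n}{n}$ of them, and they lie in a space of dimension $r\binom{j+m+n}{n}$. For large $j$ they are linearly dependent. Hence there are polynomials $f_l$, not all zero, such that the covariant operator $B=\sum_lf_l(\partial)B_l$ satisfies $(Bw)(0)=0$ for all $w$. Covariance gives $\partial^\alpha(Bw)(0)=0$ for all $\alpha$ and $w$. The coefficients of $B$ therefore vanish to infinite order at $0$, and $B$ annihilates $\calS$. This proves the claim.

Choose a maximal independent family $B_1,\dots,B_\rho$, so that $\rho\leq r$. For any covariant $B$ there is a nonzero $f\in S$ such that $fB$ is an $S$-linear combination of the $B_l$ on $\calS$. Since $S$ is a domain, the common kernel of the $B_l$ is $\calS_0$. Thus $\calS/\calS_0$ embeds in $S^\rho$.
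\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
We first show that $F$ is supported on the light cone. Then we list the invariant subspaces at its generic point, and finally we count.

\emph{The support.} The annihilator $I\subset\hat R$ of $F$ is Lorentz invariant. It is nonzero, because $P_0$ satisfies a monic equation over $\hat S$. As an $\so$-module, $\hat R$ is the completed sum of the spaces $\R[[s]]\otimes Y_l$, where the spaces $Y_l$ of harmonic polynomials of degree $l$ are absolutely irreducible and pairwise inequivalent. Ideals of $\hat R$ are closed, so $I$ contains the isotypic components of its elements. It therefore contains $f(s)Y_l$ for some $l$ and some $f\neq0$. By Lorentz invariance, the elements of $Y_l$ have no common complex zero outside $s=0$. By the Nullstellensatz, $I$ contains a power of $s$.

Let $\calO$ be the localisation of $\hat R$ at the prime $(s)$. It is a discrete valuation ring, and its residue field $\kappa$ is a quadratic extension of the fraction field of $\hat S$. For a module annihilated by a power of $s$, localising at $(s)$ is the same as tensoring with this fraction field. Hence $F$ embeds in $F_\calO$, and $\rk_{\hat S}F=2\len F_\calO$. Our hypothesis becomes
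\begin{equation}\label{e:length}
\len F_\calO\leq N-1 .
\end{equation}

\emph{Invariant subspaces.} The element
\[
\bP=-P_0\otimes\partial_0+\sum_jP_j\otimes\partial_j\in\hat R\otimes V
\]
is Lorentz invariant, with $\langle\bP,\bP\rangle=s$ and $\langle\bP,\partial_\mu\rangle=P_\mu$. In $\kappa\otimes V$ it is a nonzero null vector. Let $\mathfrak g\subset\kappa\otimes\so$ be its stabiliser. An element of $\so$ acts on $\kappa\otimes V$ as the sum of a matrix and a derivation of $\kappa$. For a $\kappa$-linear combination that lies in $\mathfrak g$, the derivation is zero. Consequently, a Lorentz invariant $\kappa$-subspace is $\mathfrak g$-invariant, and a Lorentz invariant vector in a subquotient is annihilated by $\mathfrak g$.

The substitution $(P_0,p)=\rho\,(1+|w|^2,\,2w,\,1-|w|^2)$, with $w\in\R^{N-2}$, embeds $\kappa$ in $\R(w)((\rho))$. Hence no nontrivial sum of squares vanishes in $\kappa$. The quadratic space $\bP^\perp/\kappa\bP$ is isometric to a subspace of the spatial $\kappa^n$, so it is anisotropic. Its dimension is $N-2\geq2$, and $\mathfrak g$ acts on it through its full orthogonal algebra. This action is therefore irreducible and annihilates no nonzero vector. The algebra $\mathfrak g$ also contains the null rotations
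\[
Z\longmapsto\langle W,Z\rangle\bP-\langle\bP,Z\rangle W,\qquad W\in\bP^\perp .
\]
It follows that the only invariant subspaces of $\kappa\otimes V$ are
\begin{equation}\label{e:flag}
0\subset\kappa\bP\subset\bP^\perp\subset\kappa\otimes V .
\end{equation}

\emph{The count.} Extend $e$ to a surjection $\calO\otimes V\to F_\calO$. Let $\calT\subset\calO\otimes V$ be the kernel of $\langle\bP,\cdot\,\rangle$. It is an invariant direct summand, with $\calT/s\calT=\bP^\perp$ and $(\calO\otimes V)/\calT\simeq\calO$. Put $F_T=e(\calT)$.

The module $F_T$ contains $P_0e_1-P_1e_0\neq0$. By Nakayama's lemma, $F_T/sF_T$ is a nonzero quotient of $\bP^\perp$ by an invariant subspace. By \eqref{e:flag}, $\len F_T\geq N-2$. Equality holds only if $sF_T=0$ and $e$ induces an isomorphism $\bP^\perp/\kappa\bP\simeq F_T$.

Moreover, $F_T\neq F_\calO$. Otherwise $\ker e+\calT=\calO\otimes V$, so the image of $\ker e$ in $\kappa\otimes V$ would not be contained in $\bP^\perp$. By \eqref{e:flag} it would be everything, and Nakayama's lemma would give $F_\calO=0$.

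Comparing with \eqref{e:length}, we conclude that
\[
F_T\simeq\bP^\perp/\kappa\bP,\qquad F_\calO/F_T\simeq\calO/(s).
\]
The second isomorphism sends $e(Z)$ to $\langle\bP,Z\rangle$. Since $\langle\bP,\bP\rangle=s$, the element $e(\bP)$ lies in $F_T$. It is Lorentz invariant, so it is annihilated by $\mathfrak g$, and hence it is zero. This is the second relation in \eqref{e:relations}.

Finally, $s\,\partial_\mu-P_\mu\bP$ belongs to $\calT$ and reduces modulo $s$ to an element of $\kappa\bP$. It is therefore annihilated by $e$, and $s\,e_\mu=P_\mu e(\bP)=0$. Both relations hold in $F$, because $F$ embeds in $F_\calO$.
\end{proof}

\end{document}
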